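# Rescriptive Gauge Reduction of Systems with Many Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rescaling time is a classical way of turning a nonlinear equation of motion into a linear one. In this paper we determine when an analytic system $\ddot q=f(q,\dot q)$ with $n\ge2$ degrees of freedom becomes linear, near a nondegenerate equilibrium, under $z=\Phi(q)$, $d\tau=u(q,\dot q)\,dt$. No ansatz is imposed on $f$, on $u$, or on the constant matrices of the linear system. The criterion is a rank condition on derivatives of $f$ of order at most nine, in every dimension. We show that every formal linearization converges, regardless of resonances and small divisors, and that the problem is decidable for polynomial systems. The normalized transformation is unique except for the isotropic undamped system. For $u=u(q)$ we obtain a closed-form criterion at arbitrary points. Two mechanical examples illustrate the results.

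## 1 Introduction

A complicated motion may be a simple one measured with an unsuitable clock. This idea underlies Appell's projective transformation [1] and Sundman's regularization [2]. Gurfil [3] interpreted it as a gauge symmetry, calling the factor $u$ in $d\tau=u\,dt$ a *rescriptor*. His reduction theorem says that a scalar equation becomes $q''+b_1q'+b_0q+c=0$ under $d\tau=u(q)\,dt$ exactly when it has the form

$$\ddot q-\frac{u_q}{u}\dot q^2+b_1u\dot q+u^2(b_0q+c)=0. \tag{1}$$

(We have restored the factor $u^2$ on the constant term.) The gauged pendulums of [3] have many degrees of freedom and momentum-dependent rescriptors, but (1) covers neither feature.

The scalar theory is by now well developed. Criteria that allow a change of coordinate and explicit time dependence are given in [4, 5, 6], and rescriptors affine in the velocity are treated in [7, 8]. Less is known about systems. Moyo and Meleshko [9] studied two equations with a velocity-independent rescriptor. Chandrasekar, Senthilvelan and Lakshmanan [10] construct transformations for coupled equations from known first integrals. Cariñena, Martínez and Muñoz-Lecanda [11] develop the geometry of $u=u(q)$ for systems and work out the linearization problem for one equation.

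Can one decide whether a system of arbitrary dimension admits *any* linearizing rescriptor $u(q,\dot q)$? To our knowledge, no such criterion has been given. We shall obtain one at every equilibrium whose stiffness matrix has rank at least two (Theorem 2). It implies that formal and analytic linearizability coincide. We then determine the remaining gauge freedom (Theorem 3), and show that one degree of freedom behaves differently (Theorem 4). The direct $n$-dimensional extension of (1), which needs no equilibrium, comes first (Theorem 1).

Several ingredients are borrowed. Linearization by a symmetry whose linear part is the identity appears in [12, 13], and in orbital form in [14]. The continuation of local symmetries follows an idea of Nomizu [15]. Orbit-preserving point symmetries of the planar Kepler and Hooke problems were studied by Bor and Jackman [16]. The new step is to show that finitely many derivatives of $f$ decide whether the required symmetry exists at the equilibrium, where its determining equations may be singular.

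## 2 Preliminaries and Definitions

Consider an autonomous system and its vector field,

$$\ddot q=f(q,v),\qquad v=\dot q,\qquad X=D+f\cdot\partial_v,\qquad D=v\cdot\partial_q, \tag{2}$$

where $q$ has $n$ components. All data are analytic germs, real or complex, and real data are complexified when convenient. Subscripts $q,v$ denote Jacobian matrices, a prime denotes $d/d\tau$, and $(a\wedge b)_{ij}=a_ib_j-a_jb_i$. A matrix is *scalar* if it is a multiple of $I$.

A *gauge* is a pair $(\Phi,u)$ consisting of a local diffeomorphism $\Phi(q)$ and a nonvanishing function $u(q,v)$, defined near a state with $v=0$. It acts by

$$z=\Phi(q),\qquad d\tau=u\,dt,\qquad \Psi(q,v)=(z,z')=(\Phi,\ \Phi_qv/u). \tag{3}$$

The map $\Psi$ is a local diffeomorphism, and $\Psi_*(X/u)$ is again a second-order field. Conversely, a diffeomorphism with first component $\Phi(q)$ that carries $X/u$ to a second-order field must have the form (3). Gauges can be composed and inverted. A gauge *linearizes* (2) if the new system is $z''=\bar Az+\bar Bz'+\bar c$, with constant coefficients.

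When the origin is an equilibrium, we write

$$f=f^0+O(2),\qquad f^0=Aq+Bv,\qquad F(q)=f(q,0),$$

where $O(k)$ denotes terms of degree at least $k$. The equilibrium is *nondegenerate* if $\det A\ne0$. By an affine change of $z$ and a constant rescaling of $\tau$, a linearizing gauge can be *normalized*, so that $\Phi=q+O(2)$ and $u=1+O(1)$. The new system is then $f^0$. A *formal gauge* is a pair of formal power series with the same properties.

## 3 Coordinate-Dependent Rescriptors

We first ask how to find a rescriptor $u(q)$ near an arbitrary configuration. Up to a constant factor, write $u=e^{2\varphi}$, and put $\Upsilon=d\varphi$. If $\bar\nabla$ is the flat connection whose affine coordinates are $z$, the linear system reads

$$\bar\nabla_{\dot q}\dot q-2\Upsilon(\dot q)\dot q=u\bar B\dot q+u^2(\bar Az+\bar c).$$

Hence $f$ must be a polynomial of degree at most two in $v$. Such a system can be written uniquely as

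$$\nabla_{\dot q}\dot q=C(q)\dot q+F(q), \tag{4}$$

with $\nabla$ torsion-free. It is linearized by $e^{2\varphi}$ and some $\Phi$ precisely when

$$\begin{gathered}\bar\nabla_vw=\nabla_vw+\Upsilon(v)w+\Upsilon(w)v\ \text{ is flat},\\ \bar\nabla(e^{-2\varphi}C)=0,\qquad \bar\nabla^2(e^{-4\varphi}F)=0.\end{gathered} \tag{5}$$

Once the exponentials are cancelled, these conditions involve $\varphi$ only through $\Upsilon$. We shall determine $\Upsilon$ algebraically.

The condition on $C$ gives

$$(\nabla_vC)v=3\Upsilon(v)Cv-\Upsilon(Cv)v. \tag{6}$$

If the right side vanishes for all $v$ and some $\Upsilon\ne0$, then $C=\gamma I$ and $2\gamma\Upsilon=0$, so $C=0$. Thus (6) has at most one solution when $C\not\equiv0$.

Next let $C\equiv0$ and $n\ge2$. We have $\bar\nabla(e^{-4\varphi}F)=e^{-4\varphi}J$, where

$$Jv=\nabla_vF-3\Upsilon(v)F+\Upsilon(F)v.$$

The last condition in (5) gives $[(\nabla_vJ)v-5\Upsilon(v)Jv]\wedge v=0$. By the projective transformation law of the Ricci tensor [17], flatness gives $(\nabla_v\Upsilon)(v)=\Upsilon(v)^2+\mathrm{Ric}(v,v)/(n-1)$. Substitution yields

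$$\Big[12\Upsilon(v)^2F-8\Upsilon(v)\nabla_vF+\nabla^2_{v,v}F-\frac{3\,\mathrm{Ric}(v,v)}{n-1}F\Big]\wedge v=0. \tag{7}$$

If $F\not\equiv0$, some component of (7) is a genuine quadratic equation for the analytic germ $\Upsilon(v)$, and so has at most two solutions. If $F\equiv0$, only flatness remains. In that case $\Upsilon$ is closed exactly when Ric is symmetric [17].

Finally, let $C\equiv0$ and $n=1$. In an affine coordinate of $\nabla$, the choice $u=\Phi_q$ gives $z''=F/\Phi_q$. We can arrange that $\int F\,dq=z$ where $F\ne0$, and that $\int F\,dq=\pm z^2/2$ at a simple zero. A multiple zero is excluded by (5) unless $F\equiv0$. We have obtained the following.

**Theorem 1.** *System (2) is linearizable with $u=u(q)$ if and only if it has the form (4) and one of the following holds.*

1. *$C\not\equiv0$, and (6) has an analytic solution $\Upsilon$, necessarily unique, which is closed and satisfies (5).*
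2. *$C\equiv0$, $F\not\equiv0$, $n\ge2$, and one of the at most two analytic one-forms solving (7) is closed and satisfies (5).*
3. *$C\equiv0$, $F\equiv0$, $n\ge2$, and $\nabla$ is projectively flat with symmetric Ricci tensor.*
4. *$C\equiv0$, $n=1$, and $F$ vanishes identically or has at most a simple zero at the point.*

*In the first two cases the rescriptor is $u=\exp(2\int\Upsilon)$.*

The last two cases are classical and are listed for completeness.

## 4 Velocity-Dependent Rescriptors

When $u$ depends on $v$, the function $f$ need not be polynomial in $v$, and the comparison of coefficients used above is unavailable. We shall look for symmetries instead, since their determining equations are linear.

In §§4.1–4.4 the origin is an equilibrium with $\operatorname{rank}A\ge2$. We number the coordinates so that the first two rows of $A$ are independent. Then

$$\Sigma=\{q\in\mathbb C^n:F_1=F_2=0\}$$

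is, near the origin, a submanifold of complex codimension two.

### 4.1 The Lie Algebra of Gauge Symmetries

To a vector field $\xi(q)$ and a function $\mu(q,v)$ associate

$$Y=\xi\cdot\partial_q+(D\xi-\mu v)\cdot\partial_v.$$

Direct calculation gives

$$[X,Y]-\mu X=E\cdot\partial_v,\qquad E(\xi,\mu)=L\xi-\mu G-(X\mu)v, \tag{8}$$

where

$$L\xi=D^2\xi+\xi_qf-f_vD\xi-f_q\xi,\qquad G=2f-f_vv.$$

Let $\mathfrak g(f)$ be the space of germs $\xi$ at the origin such that $E(\xi,\mu)=0$ for some analytic germ $\mu$. Equivalently, $\xi$ is the projection of a field $Y$ for which $[X,Y]$ is an analytic multiple of $X$. This description shows that gauge-equivalent systems have isomorphic algebras. We set

$$\mathfrak g^0=\mathfrak g(f^0),\qquad g=\dim\mathfrak g^0.$$

The dilation $\xi=q$ belongs to $\mathfrak g^0$, with $\mu=0$.

Formula (8) also describes the leading effect of a normalized gauge. Suppose that

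$$\Phi=q+\xi+O(k+1),\qquad u=1+\mu+O(k), \tag{9}$$

where $\xi,\mu$ are homogeneous of degrees $k\ge2$ and $k-1$. Then $\Psi=\mathrm{id}+Y+O(k+1)$. The gauge therefore preserves the terms of $f$ of degree below $k$ and adds $E^0(\xi,\mu)$ in degree $k$, where $E^0$ is the operator (8) for $f^0$.

**Eliminating $\mu$.** Put

$$\Delta=(G\wedge v)_{12},\qquad P\xi=(L\xi\wedge v)_{12},\qquad \mu_\xi=P\xi/\Delta.$$

The part of $\Delta$ linear in $v$ is $2(F\wedge v)_{12}$, which is nonzero off $\Sigma$. The equation $E=0$ forces $\mu=\mu_\xi$. Clearing denominators gives two linear differential operators on $\xi$, of orders three and two:

$$\begin{aligned}
S\xi&=\Delta^2E(\xi,\mu_\xi)=\Delta^2L\xi-\Delta(P\xi)G-\big(\Delta\,X(P\xi)-(P\xi)X\Delta\big)v,\\
T\xi&=\Delta\,E(\xi,\mu_\xi)\wedge v=\Delta\,L\xi\wedge v-(P\xi)\,G\wedge v.
\end{aligned} \tag{10}$$

Note that $S\xi\equiv0$ implies $T\xi\equiv0$.

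Could the elimination have introduced poles? Let $\xi$ be analytic at the origin, with $S\xi=0$. Since $P\xi$ vanishes at $v=0$, we may expand $\mu_\xi=\sum_{j\ge0}\mu_j$, with $\mu_j$ rational and homogeneous of degree $j$ in $v$. The part of $E=0$ of degree $j$ in $v$ is

$$2\mu_jF+(F\cdot\partial_v\mu_j)v=Q_j,$$

where $Q_j$ is built from $f$, $\xi$, $\mu_0,\dots,\mu_{j-1}$ and their derivatives. Taking the divergence in $v$ gives $(n+j+1)F\cdot\partial_v\mu_j=\operatorname{div}_vQ_j$. Hence

$$2\mu_jF=Q_j-\frac{\operatorname{div}_vQ_j}{n+j+1}\,v.$$

Suppose inductively that $\mu_0,\dots,\mu_{j-1}$ are polynomials in $v$ with coefficients analytic at $q=0$. Then so are $\mu_jF_1$ and $\mu_jF_2$. Since $F_1$ and $F_2$ are coprime, so is $\mu_j$.

Thus $P\xi/\Delta$ is a formal power series in $(q,v)$. By Weierstrass division, a formal quotient of convergent series converges. This proves:

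**Lemma 1.** *The algebra $\mathfrak g(f)$ consists exactly of the analytic germs at the origin with $S\xi=0$.*

**The jet equations.** For $K\ge4$, let $R_K(q)$ be the space of $K$-jets of $\xi$ at $q$ satisfying, for all small $v$,

$$\partial_q^\alpha S\xi(q,v)=0\quad(|\alpha|\le K-3),\qquad
\partial_q^\beta T\xi(q,v)=0\quad(|\beta|\le K-2). \tag{11}$$

These are linear algebraic equations on the jet. At a point $q_0\notin\Sigma$, with $y=q-q_0$, they say that for generic $v$

$$E(\xi,\mu_\xi)=O(|y|^{K-2}),\qquad E(\xi,\mu_\xi)\wedge v=O(|y|^{K-1}). \tag{12}$$

We shall twice use the following fact about a homogeneous polynomial field $\eta(y)$:

$$D^j\eta\wedge v=0\ \text{ and }\ \deg\eta>j\quad\Longrightarrow\quad\eta=0. \tag{13}$$

Indeed, setting $v=y$ gives $\eta=\phi\,y$, with $\phi$ a homogeneous polynomial of degree at least $j$. Then $0=D^j\eta\wedge v=(D^j\phi)\,y\wedge v$, so $\phi=0$.

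Suppose that an element of $R_K(q_0)$ has a lowest homogeneous part $\eta(y)$ of degree $k$, where $4\le k\le K$. Then $\mu_\xi=\nu+O(|y|^{k-1})$, with $\nu$ homogeneous of degree $k-2$ in $y$. The terms of degrees $k-3$ and $k-2$ in the two relations (12) give

$$D\nu=0,\qquad D^2\eta\wedge v=\nu\,G(q_0,v)\wedge v.$$

Therefore $D^3\eta\wedge v=0$, and (13) gives $\eta=0$. We conclude:

**Lemma 2.** *For $q_0\notin\Sigma$, an element of $R_K(q_0)$ is determined by its 3-jet.*

### 4.2 Linear Systems

We next show that, for $f=f^0$, the spaces $R_K$ have stabilized by $K=9$. In this case

$$L\xi=D^2\xi+[\xi_q,B]v+\xi_qAq-A\xi,\qquad G=2Aq+Bv.$$

Take $q_0\notin\Sigma$ and $K\ge9$, and represent an element of $R_K(q_0)$ by a polynomial $\xi$ of degree at most $K$. The Taylor coefficients of $\mu_\xi$ in $y$ are rational in $v$. We now expand them at $v=\infty$, in homogeneous rational functions of decreasing degree.

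If $B$ is not scalar, put $H=Bv\wedge v$ and $j=1$. If $B$ is scalar, put $H=2Aq\wedge v$ and $j=2$. In both cases $H$ is the part of $G\wedge v$ of highest degree in $v$, it is nonzero at $q_0$, and $D^2H=0$.

The expression $L\xi\wedge v$ has degree at most three in $v$. By the second relation in (12), $\mu_\xi$ therefore has degree at most $j$ in $v$, modulo $O(|y|^{K-1})$. Its part $\nu$ of degree $j$ satisfies

$$D^2\xi\wedge v=\nu H+O(|y|^{K-1}).$$

The terms of degree $j+2$ in the first relation give $D\nu=O(|y|^{K-2})$. Applying $D^2$ to the displayed equation, we find

$$D^4\xi\wedge v=O(|y|^{K-3}).$$

By (13), the homogeneous parts of $\xi$ of degrees $5,\dots,K$ all vanish.

Now count degrees in $q$. Both $L\xi$ and $P\xi$ have degree at most four, both $G$ and $\Delta$ have degree at most one, and $X$ raises the degree by at most one. Thus $S\xi$ has degree at most six. Since $K-3\ge6$, equations (11) force $S\xi\equiv0$, and Lemma 1 gives $\xi\in\mathfrak g^0$. Conversely, the jets of every element of $\mathfrak g^0$ satisfy (11). Hence:

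**Lemma 3.** *The elements of $\mathfrak g^0$ are polynomials of degree at most four. For the system $f^0$, we have $\dim R_K(q_0)=g$ whenever $q_0\notin\Sigma$ and $K\ge9$.*

### 4.3 Reduction using Gauge Symmetry

We shall show that linearizability is equivalent to the condition

$$\dim R_{10}(q)\ge g\qquad\text{for all }q\text{ near }0. \tag{14}$$

For $K=10$, system (11) has $m=n\binom{n+10}{10}$ unknowns. Its coefficients are universal polynomials in $v$ and the derivatives of $f$ of order at most nine. Condition (14) says that all its minors of size $m-g+1$ vanish, where each row may be evaluated at its own value of $v$. In particular, if (14) holds for real $q$, then it holds for complex $q$.

**Necessity.** A linearizable system has $\dim\mathfrak g(f)=g$. By Lemma 2 and analyticity, independent symmetries have independent 10-jets at each point off $\Sigma$. The minors thus vanish off $\Sigma$, and hence everywhere.

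**Symmetries near a generic point.** Assume (14), and consider

$$f^\varepsilon(q,v)=\varepsilon^{-1}f(\varepsilon q,\varepsilon v).$$

This family is analytic in $\varepsilon$ and equals $f^0$ at $\varepsilon=0$. For $\varepsilon\ne0$, its space $R_K(q)$ is isomorphic to the space $R_K(\varepsilon q)$ of $f$. The dimension of a kernel is upper semicontinuous. Lemma 3 therefore provides open sets off $\Sigma$, arbitrarily close to the origin, on which $\dim R_9\le g$.

On such a set the projection $R_{10}\to R_9$ is injective by Lemma 2. By (14), it is an isomorphism of vector bundles of rank $g$. For a section $s=(s_\alpha)$ of $R_9$, with lift $\hat s$ to $R_{10}$, define

$$(\mathcal D_is)_\alpha=\partial_is_\alpha-\hat s_{\alpha+e_i},\qquad|\alpha|\le9.$$

This is again a section of $R_9$, because the derivative of each equation defining $R_9$ is among those defining $R_{10}$. Thus $\mathcal D$ is a connection on $R_9$.

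The components of $[\mathcal D_i,\mathcal D_j]s$ with $|\alpha|\le3$ cancel identically, so the connection is flat by Lemma 2. Its parallel sections are the jets of $g$ independent local solutions of $S\xi=0$.

**Extension to the equilibrium.** Choose a neighborhood $U$ of the origin which is a polydisc in complex coordinates beginning with $F_1,F_2$. Then $U\setminus\Sigma$ is connected and simply connected. We may assume that the solutions just found are defined on an open subset of it.

Near any point of $U\setminus\Sigma$, Lemma 2 with $K=4$ lets us select finitely many equations (11) that express the fourth derivatives of a solution through its lower derivatives. On a ball around that point, the 3-jet of every solution thus obeys a first-order linear system with holomorphic coefficients. Integration along segments extends a solution germ to the whole ball, and $S\xi=0$ persists by the identity theorem.

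Our $g$ solutions can therefore be continued along all paths in $U\setminus\Sigma$. They are single-valued by the monodromy theorem. Since $\Sigma$ has codimension two, Hartogs' theorem extends them to $U$. Lemma 1 now gives $\dim\mathfrak g(f)\ge g$.

**A dilation symmetry.** Let $\xi\in\mathfrak g(f)$ have lowest homogeneous part $\eta$, of degree $k$. The field $\varepsilon^{-k}\xi(\varepsilon q)$ solves the equation $S=0$ for $f^\varepsilon$. Letting $\varepsilon\to0$ gives $\eta\in\mathfrak g^0$.

These lowest parts span a graded subspace of $\mathfrak g^0$ of the same dimension as $\mathfrak g(f)$. It must therefore be all of $\mathfrak g^0$. In particular, $\dim\mathfrak g(f)=g$, and $\mathfrak g(f)$ contains a field $\xi=q+O(2)$. For real $f$, we take its real part.

**The linearizing gauge.** Take any such $\xi$, with $\mu=\mu_\xi$. The linear terms of $E=0$ give $\mu(0)(2Aq+Bv)=0$. Hence $\mu(0)=0$, and the linear part of $Y$ is the identity. Define

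$$\Phi=\lim_{s\to\infty}e^s\exp(-s\xi),\qquad
u=\exp\Big(-\int_0^\infty\mu\circ\exp(-sY)\,ds\Big). \tag{15}$$

By Poincaré's linearization theorem [18], $\xi$ is analytically conjugate to the dilation by a map tangent to the identity. The limit in (15) is that map, so $Y\Phi=\Phi$. The integral converges uniformly on a complex neighborhood of the origin, because the flow contracts exponentially and $\mu(0)=0$. It gives $Y\log u=-\mu$, whence

$$[X/u,Y]=(\mu+Y\log u)\,X/u=0.$$

Consequently $z=\Phi$, $z'=(X/u)\Phi$ and $z''=(X/u)^2\Phi$ all satisfy $Y\psi=\psi$. In the coordinates $(z,z')$, the field $Y$ is the Euler field. So $z''$ is analytic and homogeneous of degree one, and is therefore linear.

**Formal and polynomial systems.** Suppose that a normalized polynomial gauge takes $f$ to $f^0+O(N+1)$. Applying its inverse to $f^0$ produces an analytically linearizable system $\tilde f$ with $f-\tilde f=O(N+1)$. The minors for $\tilde f$ vanish, so those for $f$ are $O(N-8)$, jointly in $q$ and the velocity arguments. A formal linearizing gauge can be truncated at any order. Its existence therefore implies (14).

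If $f$ is a polynomial of degree $d\ge2$, the coefficients of $L$ and $G$ have degree at most $d$, and those of $P$ and $\Delta$ have degree at most $d+1$. The field $X$ raises degrees by at most $d-1$. By (10), the coefficients in (11) have degree at most $3d+2$, so the minors have degree at most $(3d+2)m$. They vanish as soon as $N-8$ exceeds this number.

We have established the main result.

**Theorem 2.** *Let $f=Aq+Bv+O(2)$ be analytic, with $\operatorname{rank}A\ge2$ and $B$ arbitrary. The following are equivalent.*

1. *An analytic gauge $z=\Phi(q)$, $d\tau=u(q,\dot q)\,dt$ linearizes (2) near the origin.*
2. *A formal gauge linearizes (2).*
3. *The rank condition (14) holds.*
4. *$\dim\mathfrak g(f)=\dim\mathfrak g(f^0)$.*
5. *$\mathfrak g(f)$ contains a field $q+O(2)$.*

*A linearizing gauge is then given by (15). If $f$ is a polynomial of degree $d\ge2$, these conditions hold as soon as a gauge removes the nonlinear terms through degree*

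$$N=(3d+2)\,n\binom{n+10}{10}+9.$$

For a polynomial $f$ with rational coefficients, this is a decision procedure. Lemmas 1 and 3 reduce the computation of $g$ to linear algebra. Collecting powers of $v$ in (11) gives a finite matrix over $\mathbb Q[q]$, whose rank decides (14).

### 4.4 The Residual Gauge Freedom

How many linearizing gauges are there? Two normalized ones, formal or analytic, differ by a gauge preserving $f^0$. Unless this gauge is the identity, it has the form (9) with $(\xi,\mu)\ne0$ and $E^0(\xi,\mu)=0$. Then $0\ne\xi\in\mathfrak g^0$, so $k\le4$.

The time-one map of the associated field $Y$ is an analytic gauge preserving $f^0$, with the same leading terms. Composing with its inverse increases $k$, and after at most three steps we reach the identity. Together with Theorem 2, this shows that *every* formal linearizing gauge converges.

We now assume $\det A\ne0$ and compute $\mathfrak g^0$. By scale invariance, it suffices to take $\xi$ homogeneous of degree $k\le4$. Then $\mu_\xi$ is a homogeneous polynomial of degree $k-1$. By §4.2,

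$$\mu_\xi=a+b(v)+h(v,v),$$

where the scalar $a$, the covector $b$ and the symmetric form $h$ depend on $q$, and $h=0$ unless $B$ is scalar. Separating powers of $v$ in $E^0=0$ gives

$$\xi_qAq-A\xi=2aAq, \tag{16a}$$

$$[\xi_q,B]v=aBv+2b(v)Aq+b(Aq)v, \tag{16b}$$

$$D^2\xi=b(v)Bv+2h(v,v)Aq+\big(Da+b(Bv)+2h(Aq,v)\big)v, \tag{16c}$$

$$h(v,v)Bv+\big(D[b(v)]+2h(Bv,v)\big)v=0,\qquad D[h(v,v)]=0. \tag{16d}$$

For $k=0$ we get $A\xi=0$, so $\xi=0$. For $k=1$ we get $[\xi_q,A]=2aA$. Multiplying by $A^{-1}$ and taking the trace gives $a=0$. The linear symmetries are thus the matrices commuting with $A$ and $B$. From now on $k\ge2$, and we write $\delta=Aq\cdot\partial_q$.

**Scalar damping.** If $B=\gamma I$, then (16b) gives $b=0$ and $\gamma a=0$, while (16d) gives $\gamma h=0$. For $\gamma\ne0$, equation (16c) then forces $\xi=0$.

**No damping, $A$ scalar.** Let $B=0$ and $A=\lambda I$. Setting $v=q$ in (16c) gives $\xi=\psi q$. Equation (16a) gives $2a=(k-1)\psi$, and the wedge of (16c) with $v$ gives $2\lambda h(v,v)=D^2\psi$. What remains of (16c) is

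$$2D\psi=\Big(\frac{k-1}{2}+k-2\Big)D\psi.$$

So $k=3$ or $\psi=0$. Conversely, every quadratic form $\psi$ gives a solution of (16).

**No damping, $A$ not scalar.** Setting $v=q$ in (16c) gives $\xi=\chi Aq+\phi q$, where

$$\chi=\frac{2h(q,q)}{k(k-1)},\qquad \phi=\frac{(k-1)a+2h(Aq,q)}{k(k-1)}.$$

Since $q$ and $Aq$ are generically independent, (16a) becomes $2a=\delta\chi$ and $\delta\phi=0$. The divergence of (16c) in $v$ is

$$2D\operatorname{div}\xi=(n+1)Da+2(n+3)h(Aq,v). \tag{17}$$

- If $k=2$, then $h=0$. Hence $\chi=a=\phi=0$.
- If $k=3$, then $h$ is constant, and (17) shows that $h(Aq,v)$ is symmetric in $q$ and $v$. We find $a=\frac13h(Aq,q)$ and $\phi=\frac49h(Aq,q)$. Thus $0=\delta\phi=\frac89h(Aq,Aq)$, which gives $h=0$ and $\xi=0$.
- If $k=4$, then (16d) at $v=q$ gives $h(q,q)=0$. Thus $\chi=a=0$ and $\phi=\frac16h(Aq,q)$. At $v=q$, equation (17) reads $6(n+3)\phi=12(n+3)\phi$, so $\xi=0$.

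**Non-scalar $B$.** Here $h=0$, and (16d) at $v=q$ gives $(k-2)b(q)=0$.

Suppose first that $b(q)\equiv0$. Setting $v=q$ in (16c) and (16b) gives $\xi=\phi q$ and $a=-(k-1)\phi$. If $\phi\ne0$, then (16a) forces $A$ to be scalar and $2a=(k-1)\phi$, a contradiction.

The remaining possibility is that $k=2$ and $b$ is a nonzero constant covector. Then (16c) gives

$$2\xi=b(q)Bq+\big(a+b(Bq)\big)q.$$

Regard (16b) as a matrix identity. Its trace, and its trace after multiplication by $B$, give

$$a\operatorname{tr}B+(n+2)b(Aq)=0,\qquad a\operatorname{tr}B^2+2b(BAq)+b(Aq)\operatorname{tr}B=0.$$

Since $A$ is invertible, $a$ is a nonzero multiple of $b(Aq)$, and $bB=\beta b$ for a constant $\beta$. Applying $b$ to (16a) at points with $b(q)=0$ gives $a\,b(Aq)=0$. Hence $bA=\alpha b$ and $a=\rho\,b(q)$, with nonzero constants $\alpha,\rho$. In particular, the nonzero subspace $\ker b$ is invariant under $A$ and $B$.

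Put $M=B+(\rho+\beta)I$, so that $2\xi=b(q)Mq$. Equations (16a) and (16b) become

$$\alpha M+[B,A]=4\rho A, \tag{18a}$$

$$b(v)(\beta I-B)Mq=2b(q)(\rho B+\alpha I)v+4b(v)Aq. \tag{18b}$$

Taking $v\in\ker b$ in (18b) shows that $B=\gamma I$ on $\ker b$, where $\gamma=-\alpha/\rho$. On this subspace, (18a) gives $4A=-\gamma M$, while (18b) gives $4A=(\beta-\gamma)M$. Since $A$ is invertible, $\beta=0$. But applying $b$ to (18b) gives $\rho\beta+3\alpha=0$, which contradicts $\alpha\ne0$.

These cases prove:

**Theorem 3.** *If $\operatorname{rank}A\ge2$, every formal linearizing gauge converges. If moreover $\det A\ne0$, there are two possibilities.*

1. *If $B=0$ and $A$ is scalar, then $\mathfrak g^0$ is spanned by all linear fields and the fields $\psi(q)q$, with $\psi$ a quadratic form. Thus $g=n(3n+1)/2$.*
2. *Otherwise $\mathfrak g^0$ consists of the linear fields commuting with $A$ and $B$. The normalized linearizing gauge is then unique when it exists.*

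For $n=2$, the first case recovers the seven-dimensional symmetry algebra of the Hooke problem [16]. For undamped oscillators with distinct frequencies, $g=n$. For a generic pair $(A,B)$, we have $g=1$, so a single nonzero gauge symmetry already forces linearizability.

### 4.5 A Single Degree of Freedom

The extension argument of §4.3 used codimension two. To see what happens without it, let $n=1$ and $A\ne0$. Call $X$ *orbitally linearizable* if some local diffeomorphism of the phase plane carries a nonvanishing multiple of $X$ to a linear field. A linearizing gauge is such a diffeomorphism. We shall prove the converse.

We may choose the orbital linearization $x=(z,w)$ tangent to the identity. The linear field is then $X^0=w\partial_z+(Az+Bw)\partial_w$, with matrix $M$, and $q=z+O(2)$. For any analytic $\theta$ with $\theta(0)=0$, the map

$$x\mapsto e^{\theta(x)M}x \tag{19}$$

is tangent to the identity and carries $X^0/(1+X^0\theta)$ to $X^0$. We use two such maps to make $z$ a function of $q$ alone.

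The curve $X^0q=0$ is a graph $w=z\,c(z)$, with $c(0)=0$. Since $A\ne0$, the implicit function theorem gives a function $\theta(z)$ for which the second component of $e^{\theta M}(1,c(z))^T$ vanishes. After applying (19), we may therefore assume that $X^0q=0$ on $w=0$, which means that $q_w(z,0)=0$. If $\Phi$ is the inverse of $z\mapsto q(z,0)$, it follows that

$$\Phi(q)=z+w^2r(x)$$

with $r$ analytic.

The first component of $e^{\theta M}x$ is $z+\theta w+\theta^2\ell(\theta,x)$, where $\ell$ is linear in $x$. For $\theta=w\sigma$, it equals $\Phi(q)$ provided that

$$\sigma+\sigma^2\ell(w\sigma,x)=r(x).$$

At $x=0$ this equation reads $\sigma=r(0)$, so the implicit function theorem solves it. The resulting orbital linearization has first component $\Phi(q)$, and is a gauge by §2. The same steps apply to formal series. Hence:

**Theorem 4.** *For $n=1$ and $A\ne0$, system (2) is linearizable by an analytic (respectively, formal) gauge if and only if $X$ is analytically (respectively, formally) orbitally linearizable.*

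For real $A<0$ and $B=0$, this is the classical center–focus problem [18]. At a saddle with an irrational eigenvalue ratio, formal linearization is always possible. If the ratio violates Bruno's condition, however, there are holomorphic fields with no analytic orbital linearization [19]. Any saddle takes the form (2) in the coordinates $q,Xq$, where $q$ is a generic linear function. Thus, in the holomorphic category, the equivalence of formal and analytic linearizability fails for $n=1$.

### 4.6 Illustrative Examples

**Example 1 (An oscillator whose clock must depend on the velocity).** Let

$$V=\tfrac12\sum_i\omega_i^2q_i^2,\qquad W=1+\lambda V,\qquad \mathcal H=\frac{\frac12|p|^2+V}{W},$$

where $\lambda\ne0$ and the positive frequencies $\omega_i$ are not all equal. This Hamiltonian is an instance of coupling-constant metamorphosis [20]. Its equations are

$$\dot q=p/W,\qquad \dot p=-(1-\lambda\mathcal H)\,\partial_qV/W.$$

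Since $\mathcal H$ is conserved, the rescriptor

$$u=\frac{\sqrt{1-\lambda\mathcal H}}{W},\qquad \mathcal H=\tfrac12W|\dot q|^2+\frac VW,$$

gives $q_i''=-\omega_i^2q_i$. By Theorem 3, this is the only normalized linearizing gauge. Consequently, no rescriptor that is independent of the velocity, or affine in it, linearizes this system at the origin, whatever coordinates are used.

**Example 2 (One damped pendulum is reducible, but two are not).** Consider

$$\ddot q=F(q)+\gamma\dot q,\qquad \gamma\ne0,\quad F(0)=0,\quad \operatorname{rank}A\ge2.$$

Suppose that a normalized linearizing gauge differs from the identity, with leading terms (9). Then $E^0(\xi,\mu)$ must cancel the terms of degree $k$ in $F$, so it is independent of $v$. Taking the wedge with $v$ shows that $\mu$ is at most quadratic in $v$, and (16b)–(16d) hold. As in the case of scalar damping in §4.4, they give $\mu=0$ and $\xi=0$, a contradiction. The system is therefore linearizable only if $F$ is already linear.

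By contrast, the pendulum $\ddot q+a\dot q+\omega^2\sin q=0$ with $0<a<2\omega$ has a focus at the origin. Poincaré's theorem and Theorem 4 provide a linearizing gauge. Two uncoupled copies of this pendulum can thus be linearized with two separate clocks, but not with a common one.

## 5 Summary and Conclusions

We have extended the reduction theorem of [3] in two directions.

(i) For coordinate-dependent rescriptors, linearizability is decided in every dimension and at every point. Apart from two classical cases, the form $d\log u$ is found from a linear or quadratic equation.

(ii) For arbitrary velocity-dependent rescriptors, linearizability at an equilibrium with $\operatorname{rank}A\ge2$ is equivalent to the rank condition (14). All formal linearizing gauges converge, and a polynomial system is decided at an order linear in its degree.

These results concern autonomous analytic systems with a single clock. For velocity-dependent rescriptors and $n\ge2$, we have not treated points that are not equilibria, or equilibria with $\operatorname{rank}A\le1$. We do not claim that the jet order in (14) is minimal.
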